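\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RP}{\mathbf{R}\mathcal{P}}
\newcommand{\Homcom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\PreSp}{\mathrm{PreSp}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\OCar}{\Omega_{\mathrm{Car}}}
\newcommand{\DRCar}{\mathrm{DR}_{\mathrm{Car}}}
\newcommand{\PCar}{\mathrm{Pol}_{\mathrm{Car}}}
\newcommand{\EdR}{E_{\mathrm{dR}}}
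\newcommand{\ECG}{E_{\mathrm{CG}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\holim}{holim}

\title{Cartan models for global quotients via relative polyvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yeung's theorem that the Cartan model computes shifted
symplectic and Poisson structures on the quotient of a derived affine scheme by a
reductive group, and that Getzler's model computes shifted symplectic structures
for any linear algebraic group. By working with forms and polyvectors along the
fibers of a suitable bundle, we reduce both statements to the uniqueness of
injective resolutions of the trivial representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shifted symplectic and Poisson structures on derived Artin stacks were introduced
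in \cite{PTVV,CPTVV,Pri17}. The definitions are indirect, particularly on the
Poisson side. For a global quotient $[Y/G]$, with $Y=\Spec A$ a derived affine
scheme and $G$ reductive, Yeung \cite[Theorem 1.4]{Yeu21} showed that the
structures of \cite{Pri17} can be read off from the Cartan complexes
\[
\bigl(\Omega^*(A)\otimes\Sym(\frg^*[-2])\bigr)^G
\qquad\text{and}\qquad
\bigl(\Pol^*(A)\otimes\Sym(\frg[-m])\bigr)^G ,
\]
where $\Pol^*(A)$ denotes $m$-shifted polyvectors. In this paper we give a simpler
proof of this result.

Let us explain the idea. In \cite{Pri17}, a structure on $[Y/G]$ is a homotopy
coherent family of structures on the Chevalley--Eilenberg algebras
$B_n=\CE(\frg^{n+1},\cO(Y\times G^n))$. There are two difficulties: polyvectors on
$B_n$ are functorial in $[n]\in\Delta$ only up to homotopy, and there is a homotopy
limit to compute. One observation deals with both. If $E_n$ is the de Rham algebra
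of $G^{n+1}$, then
\[
B_n=(A\otimes E_n)^G ,
\]
and this contains the de Rham algebra $R_n$ of $G\backslash G^{n+1}$. The cotangent
complex of a de Rham algebra is contractible, so nothing is lost by taking forms
and polyvectors \emph{relative to $R_n$}. Relative polyvectors are strictly
functorial, because every structure map of $B_\bullet$ is a base change of the
corresponding map of $R_\bullet$. Moreover, relative forms and polyvectors are
isomorphic to the Cartan complexes with coefficients in $E_n$. The homotopy limit
is therefore the Cartan complex with coefficients in the total complex of
$E_\bullet$, which is an injective resolution of the trivial $G$-module $k$. When
$G$ is reductive, $k$ is itself such a resolution. For general $G$, the bar
resolution gives Getzler's complex \cite{Get94}. This leads to the following

\begin{thm}[=Theorems \ref{thm_sympl}, \ref{thm_Poiss}]
Let $G$ be a linear algebraic group over a field of characteristic zero, acting on
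$Y=\Spec A$, where $A$ is a non-positively graded, almost cofibrant CDGA. Let
$m\in\mathbb{Z}$.
\begin{enumerate}
\item If $G$ is reductive, the spaces of $m$-shifted symplectic and of $m$-shifted
Poisson structures on $[Y/G]$ in the sense of \cite{Pri17} are homotopy equivalent
to the corresponding spaces in Cartan model.
\item For any $G$, the space of $m$-shifted symplectic structures on $[Y/G]$ in the
sense of \cite{Pri17} is homotopy equivalent to the one in Cartan--Getzler model.
\end{enumerate}
\end{thm}

These are the hypotheses of \cite{Yeu21}; in particular $A$ is subject to no
finiteness condition. As there, the Poisson statement comes from an equivalence of
weight graded DG Lie algebras (see Remark \ref{rem_Lie}).

The proof in \cite{Yeu21} forms a Cartan model for every presentation
$[Y\times G^n/G^{n+1}]$ and links these by spans. It then interprets the homotopy
limits as derived Hom complexes of homotopy Cartesian modules over two
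bi-cosimplicial algebras, and compares them by descent for quasi-coherent sheaves
and \cite[Proposition 3.13]{Pri17}. This calls for model structures on diagrams of
modules, Reynolds operators on Hom complexes, and a multiplicative Dold--Kan theory
of $1$-thin cosimplicial algebras. We use none of these. From \cite{Yeu21} and
\cite{Pri17} we take only the notions to be compared, which are recalled below.

Several of our ingredients are known. The decomposition in Lemma \ref{lem_bundle}
says that $[Y/G]$ is the quotient of $[Y/\frg]$ by the de Rham group
$G_{\mathrm{dR}}$. For $Y$ a point, this viewpoint was introduced in
\cite[Section 3.6.2]{CPTVV}, and Safronov \cite[Section 1.5]{Saf21} used it to
compute polyvectors on $BG$. That computation is the closest precedent for our
method. Particular Poisson structures are described on the resolution $B_\bullet$
in \cite[Examples 3.31]{Pri17} and, by strict brackets, in \cite{BPS}. Comparing two
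coefficient complexes through their tensor product is a classical device in
equivariant de Rham theory \cite{GS99}, and in the smooth setting Getzler
\cite{Get94} compared his complex with forms on the nerve. What we add is the use
of relative polyvectors as a strict model for Pridham's $\infty$-functor, together
with their identification with a Cartan complex.

The proof has three steps, which also give the plan of the paper.
\begin{enumerate}
\item Define Cartan complexes with coefficients, and note that they do not depend
on the choice of a resolution of $k$ (Section \ref{sec_Cartan}).
\item Identify the relative forms and polyvectors of $B_\bullet$ over $R_\bullet$
with such complexes (Section \ref{sec_rel}).
\item Check that the relative objects compute the spaces of \cite{Pri17}
(Section \ref{sec_comp}).
\end{enumerate}
Much of Step 3 only serves to pass to the cofibrant, surjective diagrams on which
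the definition in \cite{Pri17} is formulated. If one evaluates it on $B_\bullet$
itself, as is done in \cite{Yeu21}, this passage and Appendix \ref{app} can be
replaced by Remark \ref{rem_Lie}.

\medskip
\textbf{Notations and conventions.}

We fix the field $k$, the integer $m$, and $G$, $A$ as in the theorem. The action
on $Y$ is on the right, and all $G$-modules are rational. We choose a basis
$\xi_\alpha$ of the Lie algebra $\frg$, and sum over repeated indices.

There are three gradings, called intrinsic, equivariant and Hodge, with
differentials $\partial$, $\delta$ and $d$. Signs are governed by the total degree,
so the differentials anticommute. A map of $(\partial,\delta)$-bicomplexes is a
\emph{weak equivalence} if it is a quasi-isomorphism for $\partial$. We write
$\Homcom$ for the bigraded Hom, and $\Tot$ for the total complex formed with the
product over non-negative, and the sum over negative, equivariant degrees. It sends
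weak equivalences to quasi-isomorphisms. The product total complex of a
cosimplicial complex, which is its homotopy limit, is written $\Tot_\Delta$.

A \emph{stacky CDGA} $C$ is a commutative algebra in bicomplexes, concentrated in
equivariant degrees $\geq 0$. Its part of equivariant degree $0$ is $C^0$.
Cofibrancy refers to the model structure with the above weak equivalences and with
surjections as fibrations \cite[Lemma 3.4]{Pri17}. We call $C$ \emph{almost
cofibrant} if, after forgetting $\delta$, the module $\Omega^1(C)$ is cofibrant and
the map to it from the cotangent complex is a quasi-isomorphism. This holds for
cofibrant stacky CDGAs, for smooth algebras and for exterior algebras on generators
of equivariant degree $1$, and it is stable under tensor products.

For a map $R\to C$ of stacky CDGAs and a $C$-module $N$, put
\begin{gather*}
\Omega^*(C/R)=\Sym_C(\Omega^1(C/R)[-1])=\textstyle\bigoplus_p\Omega^p(C/R)[-p],
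\qquad \DR^p(C/R)=\Tot\Omega^p(C/R),\\
\Pol^p(C/R;N)=\Tot\Homcom_C\bigl(\Sym^p_C(\Omega^1(C/R)[m+1]),N\bigr).
\end{gather*}
We omit $R$ if $R=k$, and $N$ if $N=C$. Thus $\Pol^*(C/R)$ consists of the
$R$-linear multiderivations. With the Schouten--Nijenhuis bracket, of weight $-1$,
it is a weight graded DG Lie algebra after a shift by $m+1$, which we leave
implicit.

For a sequence of complexes $D^0\xrightarrow{d}D^1\xrightarrow{d}\cdots$ with
$d^2=0$, let $\PreSp(D)$ be the Dold--Kan space of
$\tau^{\leq0}\prod_{p\geq2}D^p[m+2-p]$, taken with its total differential. For a
weight graded DG Lie algebra $P$, let $\Pois(P)$ be the Maurer--Cartan space of the
pro-nilpotent DG Lie algebra $\prod_{p\geq2}P^p[m+1]$. Both constructions send
weightwise quasi-isomorphisms to homotopy equivalences and commute with homotopy
limits, the latter being computed weightwise on underlying complexes. For $\Pois$
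this is a standard property of Maurer--Cartan spaces; see \cite[Section 1]{MS18}
and \cite[Section 1.2]{Saf21}.

\section{Cartan and Cartan--Getzler models with coefficients}\label{sec_Cartan}

Let $u^\alpha\in\frg^*$ be the basis dual to $\xi_\alpha$. Consider the
$G$-equivariant $A$-module
\[
\OCar^1=\bigl[\,\Omega^1(A)\xrightarrow{\ \delta\ }A\otimes\frg^*\,\bigr],
\qquad \delta(da)=u^\alpha\,\xi_\alpha(a),
\]
in equivariant degrees $0$ and $1$, and put
\[
\OCar^*=\Sym_A(\OCar^1[-1])=\Omega^*(A)\otimes k[u^\alpha],
\qquad M^p=\Sym^p_A(\OCar^1[m+1]).
\]
On $\OCar^*$ we have $\delta=u^\alpha i_\alpha$, where $i_\alpha$ is contraction
with $\xi_\alpha$ on $\Omega^*(A)$. We write $d_A$ for the de Rham differential of
$\Omega^*(A)$, extended by $d_Au^\alpha=0$.

\begin{defn}
A \emph{$G^\star$-complex} is a complex $(E,\delta)$ of $G$-modules, placed in
equivariant degrees $\geq0$, with a $G$-equivariant map $\frg\otimes E\to E$,
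$\xi\otimes v\mapsto\iota_\xi v$, of degree $-1$, such that $\iota_\xi^2=0$ and
$[\delta,\iota_\xi]$ is the action of $\xi$. The \emph{Cartan forms and polyvectors
with coefficients in $E$} are
\[
\DRCar^p(E)=\Tot\,(\OCar^p\otimes E)^G,\qquad
\PCar^p(E)=\Tot\Homcom_A(M^p,A\otimes E)^G ,
\]
where the last superscript means equivariant maps. We define
$d:\DRCar^p(E)\to\DRCar^{p+1}(E)$ by $d=d_A+u^\alpha\iota_{\xi_\alpha}$.
\end{defn}

Clearly $d^2=0$ and $[d,\partial]=0$. By Cartan's formula,
$[d,\delta]=u^\alpha\xi_\alpha$, with $\xi_\alpha$ acting on the factors
$\Omega^*(A)$ and $E$. The corresponding operator on the factor $k[u^\alpha]$ is
zero, since $[\xi,\xi]=0$. Hence $[d,\delta]$ vanishes on invariants, as required.

\begin{defn}
A \emph{resolution} is a $G^\star$-complex $E$ with a map $k\to E$ that makes it an
injective resolution of the trivial $G$-module. Maps of resolutions are maps of
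$G^\star$-complexes under $k$.
\end{defn}

Recall that the injective $G$-modules are the direct summands of the modules
$V\otimes\cO(G)$, for $V$ any $G$-module \cite[I.3.9--3.10]{Jan03}. So if $E$ and
$E'$ are resolutions, then so is $E\otimes E'$, with contractions
$\iota_\xi\otimes1+1\otimes\iota_\xi$, and it receives maps from both.

\begin{lem}\label{lem_res}
A map of resolutions induces quasi-isomorphisms on $\DRCar^p$ and $\PCar^p$ for all
$p$.
\end{lem}

\begin{proof}
A map between injective resolutions of $k$ is a homotopy equivalence of complexes
of $G$-modules. For fixed $p$, the functors $\DRCar^p$ and $\PCar^p$ do not involve
$\iota$, and they preserve chain homotopies.
\end{proof}

Let $L=\Tot\OCar^1$, a cofibrant $A$-module. A cocycle $\omega$ of degree $m$ in
$\Tot\OCar^2=\Lambda^2_AL$ gives a map $\omega^\sharp:L^\vee[-m]\to L$. We call
$\omega$ \emph{non-degenerate} if this map is a quasi-isomorphism, which depends
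only on the class of $\omega$. Given a resolution $E$, choose a $k$-linear chain map
$\epsilon:E\to k$ with $\epsilon(1)=1$. It is unique up to homotopy, so the map
\begin{equation}\label{underlying}
\id\otimes\epsilon:\ H^m(\DRCar^2(E))\longrightarrow H^m(\Lambda^2_AL)
\end{equation}
is independent of $\epsilon$, and hence compatible with maps of resolutions.

\begin{defn}
The \emph{space of $m$-shifted symplectic structures with coefficients in a
resolution $E$} is the union of the components of $\PreSp(\DRCar^*(E))$ whose term
of Hodge degree $2$ has non-degenerate image under \eqref{underlying}.
\end{defn}

The two models of \cite[Section 2]{Yeu21} are the following special cases.

\begin{exmp}[Cartan model]\label{ex_Cartan}
If $G$ is reductive, every $G$-module is injective, so $E=k$ is a resolution.
Symplectic structures with coefficients in $k$ are those \emph{in Cartan model}.
For polyvectors, give
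\[
\Tot\Homcom_A(M^*,A)=\Pol^*(A)\otimes\Sym(\frg[-m])
\]
the bracket that extends the Schouten--Nijenhuis bracket linearly over the second
factor. It makes the invariant part $\PCar^*(k)$ a DG Lie algebra, as we will see
in Proposition \ref{prop_rel}. The space of $m$-shifted Poisson structures
\emph{in Cartan model} is $\Pois(\PCar^*(k))$.
\end{exmp}

\begin{exmp}[Cartan--Getzler model]\label{ex_Getzler}
Let $\ECG$ be the normalized complex of $[n]\mapsto\cO(G^{n+1})$, with the action
$(gf)(x_0,\dots,x_n)=f(g^{-1}x_0,\dots,g^{-1}x_n)$. This is the bar resolution of
$k$ by injective modules. It carries the prism operators
\[
(P_gf)(x_0,\dots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^if(x_0,\dots,x_i,gx_i,\dots,gx_{n-1}),
\]
which satisfy $P_e=0$, $hP_gh^{-1}=P_{hgh^{-1}}$ and $[\delta,P_g]f=g^{-1}f-f$.
Also $P_g^2=0$, since each term
$f(\dots,x_i,gx_i,\dots,gx_j,g^2x_j,\dots)$ occurs twice with opposite signs.
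Therefore $\iota_\xi=\frac{d}{dt}\big|_{0}P_{\exp(-t\xi)}$ makes $\ECG$ a
resolution.

The substitution $F(g_1,\dots,g_n)=f(e,g_1,g_1g_2,\dots,g_1\cdots g_n)$ identifies
$(\OCar^p\otimes\ECG)^G$ with the normalized group cochains with values in
$\OCar^p$. It turns $d-d_A$ into the operator sending $F$ to
\[
\sum_{i=1}^n(-1)^i\,u^\alpha\,\frac{d}{dt}\Big|_0
F\bigl(g_1,\dots,g_{i-1},\exp(t\Ad^{-1}_{g_1\cdots g_{i-1}}\xi_\alpha),
g_i,\dots,g_{n-1}\bigr).
\]
This is Getzler's operator, called $d''$ in \cite{Yeu21}, up to the sign that
converts the commuting differentials used there into anticommuting ones. If
$\epsilon$ is evaluation at $e$, then \eqref{underlying} is the projection to
$0$-cochains. Thus symplectic structures with coefficients in $\ECG$ are those
\emph{in Cartan--Getzler model}.
\end{exmp}

\section{Functoriality of relative forms and polyvectors}\label{sec_rel}

The cosimplicial stacky CDGA that \cite[Example 3.6]{Pri17} attaches to $[Y/G]$ is
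\[
B_n=\CE(\frg^{n+1},\cO(Y\times G^n)),
\]
formed for the action
$(y,h_1,\dots,h_n)\cdot(g_0,\dots,g_n)=(yg_0,g_0^{-1}h_1g_1,\dots,g_{n-1}^{-1}h_ng_n)$.
The structure maps come from the nerve $Y\times G^\bullet$ and from omitting or
repeating factors of $\frg^{n+1}$. Each $B_n$ is almost cofibrant.

For a smooth affine variety $Z$, let $\cA(Z)$ be its de Rham algebra, regarded as a
stacky CDGA whose \emph{equivariant} differential $\delta$ is the exterior
derivative. Let $G$ act on $G^{n+1}$ by diagonal left translation, and put
\[
E_n=\cA(G^{n+1}),\qquad R_n=\cA(G\backslash G^{n+1})\subset E_n .
\]
Both are cosimplicial. Contraction with the vector fields
$\frac{d}{dt}\big|_0\exp(-t\xi)x$ makes $E_\bullet$ a cosimplicial
$G^\star$-complex. The elements of $R_n$ are invariant and are killed by every
$\iota_\xi$.

The total complex $\EdR=\Tot_\Delta E_\bullet$ is a resolution. Indeed, left
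invariant forms show that each of its terms is a finite sum of modules
$\cO(G^{n+1})$, which are injective. Restriction to $x_0=e$ is an extra
codegeneracy for $k\to E_\bullet$, so $k\to\EdR$ is a quasi-isomorphism.

\begin{lem}\label{lem_bundle}
We have $B_\bullet\cong(A\otimes E_\bullet)^G$, so that $B_\bullet$ is an
$R_\bullet$-algebra. Each vertex $[0]\to[n]$ induces an isomorphism
$B_0\otimes R_n\cong B_n$, and each map $[n]\to[n']$ induces an isomorphism
$B_n\otimes_{R_n}R_{n'}\cong B_{n'}$.
\end{lem}

\begin{proof}
The map $(y,x_0,\dots,x_n)\mapsto(yx_0,x_0^{-1}x_1,\dots,x_{n-1}^{-1}x_n)$
identifies $\cO(Y\times G^n)$ with $(A\otimes\cO(G^{n+1}))^G$. It is simplicial,
and it is equivariant for right translation by $G^{n+1}$. Since
$\CE(\frg^{n+1},\cO(G^{n+1}))=E_n$, the first claim follows.

The map $x\mapsto(x_i,[x])$ is a $G$-isomorphism
$G^{n+1}\cong G\times(G\backslash G^{n+1})$. So the $i$-th vertex gives
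$E_0\otimes R_n\cong E_n$, and hence
\begin{equation}\label{triv}
(V\otimes E_0)^G\otimes R_n\cong(V\otimes E_n)^G
\end{equation}
for every $G$-module $V$. Taking $V=A$ gives the second claim. Applying it to a
vertex of $[n]$ and to its image in $[n']$ gives the third.
\end{proof}

By the last claim, an $R_n$-linear multiderivation of $B_n$ extends uniquely to an
$R_{n'}$-linear multiderivation of $B_{n'}$. Extension of scalars respects brackets
and differentials, so $\Pol^*(B_\bullet/R_\bullet)$ is a cosimplicial DG Lie algebra
in the strict sense. The following is the main computation of the paper.

\begin{prop}\label{prop_rel}
There are cosimplicial isomorphisms
\[
\DR^p(B_\bullet/R_\bullet)\cong\DRCar^p(E_\bullet),\qquad
\Pol^p(B_\bullet/R_\bullet)\cong\PCar^p(E_\bullet).
\]
The first commutes with $d$. Under the second, $k\to E_\bullet$ induces a
coaugmentation $\PCar^*(k)\to\Pol^*(B_\bullet/R_\bullet)$ of DG Lie algebras.
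\end{prop}

\begin{proof}
The commutative algebra $(\OCar^*\otimes E_n)^G$ has $B_n$ as its part of Hodge
degree $0$. On it, $d$ is a square zero derivation that kills $R_n$ and
anticommutes with $\partial$ and $\delta$. The universal property of differential
forms therefore gives a cosimplicial map
\[
\Omega^*(B_n/R_n)\longrightarrow(\OCar^*\otimes E_n)^G
\]
commuting with all three differentials. By \eqref{triv}, it is enough to show that
it is bijective for $n=0$. Write $E_0=\cO(G)\otimes\Lambda[\theta^\alpha]$, where
$\theta^\alpha$ are the left invariant forms dual to $\xi_\alpha$. Evaluation at $e$
identifies $(V\otimes E_0)^G$ with $V\otimes\Lambda[\theta^\alpha]$. In these terms
our map is
\begin{equation}\label{level0}
\Omega^*(A\otimes\Lambda[\theta^\alpha])\longrightarrow
\Omega^*(A)\otimes k[u^\alpha]\otimes\Lambda[\theta^\alpha],
\qquad da\mapsto d_Aa,\quad d\theta^\alpha\mapsto-u^\alpha ,
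\end{equation}
which is bijective.

Next, let $\cO(G)\subset E_n$ be the functions of $x_0$. Multiplication
$(V\otimes E_n)^G\otimes\cO(G)\to V\otimes E_n$ is bijective for every $V$, because
$x_0$ trivializes the $G$-torsor $G^{n+1}$. Apply this to $V=A$ and $V=\OCar^1$, and
take symmetric powers. Ignoring differentials, we get
\[
A\otimes E_n=B_n\otimes\cO(G),\qquad
M^p\otimes E_n=\Sym^p_{B_n}(\Omega^1(B_n/R_n)[m+1])\otimes\cO(G),
\]
with $G$ acting only on $\cO(G)$ on the right hand sides. Given an equivariant
$A$-linear map $M^p\to A\otimes E_n$, extend it $E_n$-linearly to $M^p\otimes E_n$
and restrict it to invariants. By the two formulas, this is a bijection
$\PCar^p(E_n)\to\Pol^p(B_n/R_n)$. Its definition does not refer to $x_0$, and it
commutes with the differentials and the cosimplicial maps.

Finally, $k$ is the equalizer of $E_0\rightrightarrows E_1$. So $\PCar^*(k)$ is the
equalizer of $\Pol^*(B_0)\rightrightarrows\Pol^*(B_1/R_1)$, which is a DG Lie
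subalgebra of $\Pol^*(B_0)$. By \eqref{level0}, it is embedded through
\[
\Pol^*(A)\otimes\Sym(\frg[-m])\longrightarrow\Pol^*(A\otimes\Lambda[\theta^\alpha]),
\qquad\xi_\alpha\mapsto-\partial/\partial\theta^\alpha .
\]
The vector fields $\partial/\partial\theta^\alpha$ commute with each other and with
$\Pol^*(A)$. Hence the induced bracket is that of Example \ref{ex_Cartan}.
\end{proof}

The modules $\OCar^p$ and $M^p$ are bounded in equivariant degree, and each degree of
$\EdR$ involves finitely many $n$. Taking products over $n$ therefore gives
\begin{equation}\label{totals}
\Tot_\Delta\DR^p(B_\bullet/R_\bullet)\cong\DRCar^p(\EdR),\qquad
\Tot_\Delta\Pol^p(B_\bullet/R_\bullet)\cong\PCar^p(\EdR).
\end{equation}
It remains to compare relative objects with absolute ones.

\begin{lem}\label{lem_abs}
Each vertex of $[n]$ gives a decomposition
$\Omega^1(B_n)=(\Omega^1(B_0)\otimes_{B_0}B_n)\oplus K$, where $K$ is the kernel of
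the projection to $\Omega^1(B_n/R_n)$ and is a contractible $B_n$-module. The maps
\[
\DR^p(B_n)\to\DR^p(B_n/R_n),\qquad\Pol^p(B_n/R_n;N)\to\Pol^p(B_n;N)
\]
are quasi-isomorphisms, for every $B_n$-module $N$.
\end{lem}

\begin{proof}
Lemma \ref{lem_bundle} gives the decomposition, with $K=B_0\otimes\Omega^1(R_n)$. For
smooth affine $Z$, the graded algebra $\cA(Z)$ is free over $\cO(Z)$ on the module
of $1$-forms. So there is an $\cA(Z)$-linear endomorphism $h$ of $\Omega^1(\cA(Z))$,
of equivariant degree $-1$, with $h(df)=0$ and $h(\delta df)=df$ for $f\in\cO(Z)$.
On these generators $[\delta,h]=\id$. Thus $K$ is contractible by a $B_n$-linear
homotopy that anticommutes with $\partial$. The same then holds for every summand
of a shifted symmetric power of $\Omega^1(B_n)$ that involves $K$. Such homotopies
are preserved by $\Tot$ and by $\Tot\Homcom_{B_n}(-,N)$.
\end{proof}

\section{Comparison with Pridham's notions}\label{sec_comp}

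We begin with symplectic structures. In \cite[Definitions 3.21 and 3.30]{Pri17},
the space of $m$-shifted pre-symplectic structures on $[Y/G]$ is
$\holim_{[n]\in\Delta}\PreSp(\DR^*(B_n))$. Put
$L_n=\Tot(\Omega^1(B_n)\otimes_{B_n}B_n^0)$. A point of the homotopy limit
determines classes $\omega_n\in H^m(\Lambda^2L_n)$, compatible with the cosimplicial
maps. It is \emph{symplectic} if, for every $n$, the $B_n^0$-module $L_n$ is perfect
and $\omega_n^\sharp:L_n^\vee[-m]\to L_n$ is a quasi-isomorphism.

\begin{thm}\label{thm_sympl}
For every resolution $E$, the space of $m$-shifted symplectic structures with
coefficients in $E$ is homotopy equivalent to the space of $m$-shifted symplectic
structures on $[Y/G]$ of \cite{Pri17}. This applies to the Cartan--Getzler model
for all $G$, and to the Cartan model for reductive $G$.
\end{thm}

\begin{proof}
By Lemma \ref{lem_abs}, \eqref{totals} and Lemma \ref{lem_res}, the maps
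\[
\Tot_\Delta\DR^p(B_\bullet)\longrightarrow\DRCar^p(\EdR)\longrightarrow
\DRCar^p(\EdR\otimes E)\longleftarrow\DRCar^p(E)
\]
are quasi-isomorphisms. They commute with $d$, so they identify the spaces of
pre-symplectic structures.

Since \eqref{underlying} is compatible with maps of resolutions, we may compare the
non-degeneracy conditions for $E=\EdR$. Take for $\epsilon$ the evaluation at $e$ on
$\EdR^0=\cO(G)$. Then \eqref{level0} identifies $L_0$ with $L$, and $\omega_0$ with
the class given by \eqref{underlying}. So we must show that a point with
$\omega_0^\sharp$ a quasi-isomorphism is symplectic.

Replace $L$ by a homotopy equivalent semi-free module. A cocycle representing
$\omega_0$ is a finite sum of tensors, so $\omega_0^\sharp$ factors through a
finitely generated semi-free submodule. Hence $L$ is a retract of that submodule in
the derived category, and is perfect. It follows that $\omega_0^\sharp$ remains a
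quasi-isomorphism after base change along a vertex map $A\to B_n^0$. By Lemma
\ref{lem_abs}, $L\otimes_AB_n^0\to L_n$ is a homotopy equivalence, and it carries
$\omega_0$ to $\omega_n$. Thus the condition holds for all $n$.
\end{proof}

We turn to Poisson structures, and first recall how they are made functorial. For a
string of maps $C_0\to\dots\to C_r$ of stacky CDGAs, let
\[
\Pol^p(C_0\to\dots\to C_r)\subset\textstyle\prod_i\Pol^p(C_i)
\]
consist of the families $(\pi_i)$ such that $\pi_{i-1}$ and $\pi_i$ have the same
image in $\Pol^p(C_{i-1};C_i)$ for all $i$. These form a DG Lie subalgebra. A diagram
$C$ of stacky CDGAs indexed by a category $J$ thus gives a presheaf
$\Pol_C:\sigma\mapsto\Pol^*(C\circ\sigma)$ on the category of simplices
$\sigma:[r]\to J$.

Call a presheaf $F$ of DG Lie algebras or of spaces on this category a
\emph{system} if every restriction $F(\sigma)\to F(\sigma(0))$ to the first vertex is
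an equivalence. A system presents an $\infty$-functor on $J$, which sends $i\to j$ to
$F(i)\xleftarrow{\sim}F(i\to j)\to F(j)$. This is because the functor
$\sigma\mapsto\sigma(0)$ is an $\infty$-categorical localization
\cite[Proposition 7.3.15]{Cis19}. For spaces, a system is a left fibration of Segal
spaces, which is the language of \cite{Pri17}. A strict functor $F$ is presented by
$\sigma\mapsto F(\sigma(0))$.

Pridham's $\infty$-functor $\RP$ of Poisson structures is defined on stacky CDGAs up
to weak equivalence, and on a class of maps called homotopy formally \'etale. This
class is invariant under weak equivalence, and contains the weak equivalences and
the structure maps of $B_\bullet$. By construction
\cite[Properties 2.5, Definition 2.7, Section 3.4]{Pri17}, if $C$ is a diagram of
\emph{cofibrant} stacky CDGAs and \emph{surjective} homotopy formally \'etale maps,
then $\RP\circ C$ is presented by the system $\Pois(\Pol_C)$. The space of
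$m$-shifted Poisson structures on $[Y/G]$ is $\holim_{[n]\in\Delta}\RP(B_n)$
\cite[Definition 3.30]{Pri17}.

\begin{lem}\label{lem_system}
Assume that all stacky CDGAs below are almost cofibrant.
\begin{enumerate}
\item $\Pol^p(C;N)$ sends surjections in $N$ to surjections, and weak equivalences in
$C$ or in $N$ to quasi-isomorphisms.
\item If each arrow of a diagram $C$ is surjective, and is linked to a structure map
of $B_\bullet$ by weak equivalences of arrows, then $\Pol_C$ is a system.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Forget $\delta$. Then $\Sym^p_C(\Omega^1(C)[m+1])$ is cofibrant, being a summand
of a tensor power of a cofibrant module. This gives the claims about $N$. For a weak
equivalence $C\to C'$, the map $\Omega^1(C)\otimes_CC'\to\Omega^1(C')$ is a
quasi-isomorphism of cofibrant modules, hence a homotopy equivalence. So it induces
a weak equivalence on the bigraded Homs, to which we apply $\Tot$.

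(2) The map $\Pol^p(B_{n'})\to\Pol^p(B_n;B_{n'})$ is a quasi-isomorphism. Indeed, by
Lemmas \ref{lem_bundle} and \ref{lem_abs}, both sides receive compatible
quasi-isomorphisms from $\Pol^p(B_{n'}/R_{n'})=\Pol^p(B_n/R_n;B_{n'})$. By (1), the
same holds for every arrow of $C$. Now write
\[
\Pol^p(C_0\to\dots\to C_r)=\Pol^p(C_0)\times_{\Pol^p(C_0;C_1)}\Pol^p(C_1\to\dots\to C_r).
\]
The first factor surjects onto the base. The second maps to it by a
quasi-isomorphism, by induction on $r$. So the projection to $\Pol^p(C_0)$ is a
quasi-isomorphism.
\end{proof}

\begin{prop}\label{prop_strict}
There is a homotopy equivalence
\[
\holim_{[n]\in\Delta}\RP(B_n)\simeq\holim_{[n]\in\Delta}\Pois(\Pol^*(B_n/R_n)).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_initial}, we may restrict both sides to the poset $I$ of finite
non-empty subsets $S\subset\mathbb{N}$. Write $B$ and $R$ for the restricted
diagrams.

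Apply Lemma \ref{lem_surj} to the map from $R$ to the zero algebra. We get $R\to R'$,
where $R'$ has surjective arrows. Put $B'=B\otimes_RR'$. Each $B'_S$ is the tensor
product of $B_S$ with a free stacky CDGA. So it is almost cofibrant, and
$B_S\to B'_S$ is a weak equivalence. For $S\subset T$, Lemma \ref{lem_bundle} gives
$B'_T=B_S\otimes_{R_S}R'_T$, so $B'$ has surjective arrows too.

Next apply Lemma \ref{lem_surj} to a functorial cofibrant replacement of $B'$. We get
an objectwise surjective weak equivalence $C\to B'$, where $C$ has cofibrant terms
and surjective arrows. By definition, $\RP\circ B\simeq\RP\circ C$ is presented by
$\Pois(\Pol_C)$.

Regard $C\to B'$ as a diagram indexed by $I\times[1]$. By Lemma \ref{lem_system}(2)
it gives a system, and hence a natural transformation between the $\infty$-functors
presented by $\Pol_C$ and $\Pol_{B'}$. This is an equivalence, since
$\Pol^p(C_S\to B'_S)\to\Pol^p(B'_S)$ is a pullback of the surjective
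quasi-isomorphism $\Pol^p(C_S)\to\Pol^p(C_S;B'_S)$.

Finally, extension of scalars along the maps $R_{S_0}\to R'_{S_i}$ defines a map of
systems of DG Lie algebras
\begin{equation}\label{extension}
\Pol^*(B_{S_0}/R_{S_0})\longrightarrow\Pol^*(B'_{S_0}\to\dots\to B'_{S_r}).
\end{equation}
At a vertex $S$, its composite with the quasi-isomorphism
$\Pol^p(B'_S)\to\Pol^p(B_S;B'_S)$ is
\[
\Pol^p(B_S/R_S)\to\Pol^p(B_S)\to\Pol^p(B_S;B'_S),
\]
which is a quasi-isomorphism by Lemmas \ref{lem_abs} and \ref{lem_system}(1). So
\eqref{extension} is an equivalence, and $\RP\circ B$ is equivalent to the strict
functor $\Pois(\Pol^*(B/R))$.
\end{proof}

\begin{thm}\label{thm_Poiss}
Let $G$ be reductive. Then
$\PCar^*(k)\to\holim_{[n]\in\Delta}\Pol^*(B_n/R_n)$ is an equivalence of weight
graded DG Lie algebras, and the space of $m$-shifted Poisson structures on $[Y/G]$
of \cite{Pri17} is homotopy equivalent to the one in Cartan model.
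\end{thm}

\begin{proof}
The map is given by the coaugmentation of Proposition \ref{prop_rel}. By
\eqref{totals}, in weight $p$ it is $\PCar^p(k)\to\PCar^p(\EdR)$. Since $k\to\EdR$ is
a map of resolutions, this is a quasi-isomorphism by Lemma \ref{lem_res}. Now apply
$\Pois$ and Proposition \ref{prop_strict}.
\end{proof}

\begin{rem}\label{rem_Lie}
All equivalences above are induced by equivalences of weight graded DG Lie algebras.
In \cite{Yeu21}, the Cartan model is compared with the homotopy limit of
$\Pol_{B_\bullet}$ over the subcategory $\Delta_{\mathrm{inj}}\subset\Delta$ of
injections, with no replacement. Our argument is shorter in that formulation. For
an injection $[n]\to[n']$ we have $B_{n'}\cong B_n\otimes\cA(G^{n'-n})$, so the
quasi-isomorphism $\Pol^p(B_{n'})\to\Pol^p(B_n;B_{n'})$ is surjective. Removing the
last vertex of a string repeatedly, we see that $\Pol_{B_\bullet}$ is a system on
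$\Delta_{\mathrm{inj}}$. The map \eqref{extension}, with $B_\bullet$ in place of
$B'$, is an equivalence of systems by Lemma \ref{lem_abs}. As $\Tot_\Delta$ also
computes homotopy limits over $\Delta_{\mathrm{inj}}$, for reductive $G$ we obtain an
equivalence $\PCar^*(k)\simeq\holim_{\Delta_{\mathrm{inj}}}\Pol_{B_\bullet}$ of
weight graded DG Lie algebras.
\end{rem}

\appendix

\section{Diagrams with surjective arrows}\label{app}

We prove the two facts of a standard nature that were used in Proposition
\ref{prop_strict}. Let $I$ be the poset of finite non-empty subsets of $\mathbb{N}$.
Viewing a subset as a totally ordered set defines a functor $I\to\Delta$.

\begin{lem}\label{lem_initial}
The functor $I\to\Delta$ is homotopy initial. Hence restriction along it preserves
homotopy limits.
\end{lem}

\begin{proof}
The comma category over $[r]$ is the non-empty poset of pairs $(S,f)$ with
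$f:S\to[r]$ monotone, ordered by extension. Given a finite subposet, choose $N$
larger than all elements of the sets occurring in it. The inequalities
\[
(S,f)\leq(S\cup\{N\},\,f\cup\{N\mapsto r\})\geq(\{N\},\,N\mapsto r)
\]
show that its inclusion is null-homotopic. So the comma category is contractible.
\end{proof}

A stacky CDGA is \emph{free} on a bigraded set of variables $y$ if it is the
symmetric algebra on the symbols $y$, $\partial y$, $\delta y$, $\partial\delta y$. It
is weakly equivalent to $k$, as the span of these symbols is $\partial$-acyclic. It
is cofibrant, as maps out of it lift along all surjections.

\begin{lem}\label{lem_surj}
Let $C\to D$ be a map of $I$-diagrams of stacky CDGAs, where $D$ has surjective
arrows. Then it factors as $C\to C'\to D$, where $C'$ has surjective arrows and each
$C'_S$ is the tensor product of $C_S$ with a free stacky CDGA.
\end{lem}

\begin{proof}
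For every $S\subsetneq T$ and every homogeneous $x\in C_T$, adjoin a free variable
$y$, of the bidegree of $x$, to each $C_U$ with $U\supset S$ and $U\not\supset T$.
Along $U\subset V$, send $y$ to $y$ if $V\not\supset T$, and to the image of $x$ in
$C_V$ if $V\supset T$. This defines a diagram under $C$. To map it to $D$, lift the
image of $x$ in $D_T$ to $D_S$, and send $y$ to the image of this lift in $D_U$. In
the new diagram, every element of $C_T$ is in the image of the term at $S$. Repeat
the construction countably many times and let $C'$ be the union.
\end{proof}

\end{document}
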